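\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Extension with control of the oscillation index]{Short Proofs of Extension Theorems for the Oscillation Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Tang refined Kuratowski's extension theorem for Baire one functions in terms of the oscillation index $\beta$. They proved that a real-valued function $f$ on a subspace $Y$ of a metric space $X$ with $\beta_Y(f)<\omega^\alpha$, $\alpha<\omega_1$, has an extension $F$ with $\beta_X(F)\le\omega^\alpha$. We give a short, self-contained proof, based on rounding $f$ and counting the rounded values near each point. It needs no continuous approximation and no theorem on the index of a sum, and it is valid in every topological space. We also give a short proof of their optimal bound $\beta_X(F)\le 3$ for continuous $f$ in metric spaces.
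\end{abstract}

\maketitle

Pointwise limits of sequences of continuous real-valued functions are called Baire one functions. Kuratowski \cite{K} showed that such a function, given on a $G_\delta$ subset of a Polish space, is the restriction of a Baire one function on the whole space. Leung and Tang \cite{LT} made this quantitative by means of the oscillation index studied by Kechris and Louveau \cite{KL}. The purpose of this note is to simplify their proof.

The index is defined as follows. Fix a topological space $X$, a function $f:X\to\R$ and $\varepsilon>0$. From a closed set $P\subseteq X$, remove every point that has a neighborhood $U$ such that
\[
|f(x_1)-f(x_2)|<\varepsilon\quad\text{for all }x_1,x_2\in U\cap P,
\]
and call the remaining closed set $\D^1(f,\varepsilon,P)$. Starting from $\D^0(f,\varepsilon,P)=P$, put
\[
\D^{\gamma+1}(f,\varepsilon,P)=\D^1\bigl(f,\varepsilon,\D^\gamma(f,\varepsilon,P)\bigr),
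\]
and take intersections at limit ordinals. We write $\beta_X(f,\varepsilon)$ for the first countable $\gamma$ with $\D^\gamma(f,\varepsilon,X)=\emptyset$, or for $\omega_1$ if there is none. The \emph{oscillation index} $\beta_X(f)$ is the supremum of these ordinals over $\varepsilon>0$.

In \S1 we prove the main theorem of \cite{LT}: if $Y$ is a subspace of a metric space $X$, and $f:Y\to\R$ satisfies $\beta_Y(f)<\omega^\alpha$ with $\alpha<\omega_1$, then $f$ has an extension $F$ with $\beta_X(F)\le\omega^\alpha$. The proof in \cite{LT} approximates $f$ by gluing continuous functions, built from partitions of unity, along the derived sets. It then repeats this on successive remainders. To control the indices of the remainders and of the partial sums, it introduces a second derivation and invokes the proof of \cite[Lemma 5]{KL}. Here the approximants come from one minimization, the extension is given by a formula, and its index is estimated by one induction. As a by-product, $X$ need not be metrizable.

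Several ingredients have precedents. The plan of approximating $f$ along its derived sets, one $\varepsilon$ at a time, is that of \cite{LT}. Uniform approximation of bounded functions of small index by step functions goes back to \cite{HOR,KL}. Cutting off the terms of a telescoping series is a standard way to produce extensions. Karlova and Mykhaylyuk \cite[\S2]{KM} apply it to step functions in order to extend functionally countably fragmented functions, without an estimate of the index. We also use Hessenberg's natural sum of ordinals, which is a familiar tool for Cantor--Bendixson ranks (see, e.g., \cite{M}); for additive bounds on finite oscillation indices, see \cite{CMR,SS}. The step that I have not seen elsewhere is the count of rounded values in Proposition \ref{P}, which takes the place of the partitions of unity.

In \S2, which is independent of \S1, we reprove the second theorem of \cite{LT}: a continuous function on any subspace of a metric space has an extension of index at most $3$. We keep the idea, due to \cite{LT}, of pasting continuous functions defined on a decreasing sequence of open sets. A different choice of error bounds removes the bookkeeping with balls and supports. It also removes the reduction to dense subspaces, which relied on \cite[Theorem 3.6]{LT1}.

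\section{Extending Functions of Small Index}

We need two pieces of ordinal arithmetic (see \cite[Chapter XIV]{S}). First, the ordinals $3\cdot\gamma+i$, $i\in\{0,1,2\}$, are ordered as the pairs $(\gamma,i)$ are ordered lexicographically. If $\alpha\ge1$, then $3\cdot\omega^\alpha=\omega^\alpha$, so $\gamma<\omega^\alpha$ implies $3\cdot\gamma<\omega^\alpha$. Second, the \emph{natural sum} $\gamma\oplus\delta$ is obtained by adding the Cantor normal forms of $\gamma$ and $\delta$ as polynomials in $\omega$. It is immediate from this definition that $\oplus$ is strictly increasing in each variable, and that $\gamma,\delta<\omega^\alpha$ implies $\gamma\oplus\delta<\omega^\alpha$. The number of elements of a finite set $K$ is denoted by $\#K$.

\begin{proposition}\label{P}
Let $Y$ be a subspace of a topological space $X$, and let $f:Y\to\R$ and $\varepsilon>0$ satisfy $\lambda=\beta_Y(f,\varepsilon)<\omega_1$. Then there are a function $g:X\to\R$ and an ordinal-valued function $\rho\le3\cdot\lambda$ on $X$ such that
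\begin{enumerate}
\item[(a)] $|f-g|\le\varepsilon$ on $Y$;
\item[(b)] every $x\in X$ has a neighborhood whose points $z$ satisfy $\rho(z)\le\rho(x)$, with equality only if $g(z)=g(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y^\gamma=\D^\gamma(f,\varepsilon,Y)$ and $k(y)=\lfloor f(y)/\varepsilon\rfloor$. For $\gamma\le\lambda$ and $U$ open in $X$, call the pair $(\gamma,U)$ \emph{admissible} if $k(U\cap Y^\gamma)$ is contained in a set of two consecutive integers. Its \emph{cost} is the ordinal
\[
3\cdot\gamma+\#k(U\cap Y^\gamma).
\]
The pair $(\lambda,X)$ is admissible and costs $3\cdot\lambda$. For each $x\in X$, choose a pair $(\gamma_x,U_x)$ of least cost among the admissible pairs $(\gamma,U)$ with $x\in U$. Let $\rho(x)$ be this cost, and put
\[
K_x=k(U_x\cap Y^{\gamma_x}),\qquad g(x)=\varepsilon\max K_x,
\]
with $g(x)=0$ if $K_x=\emptyset$.

(a) Given $y\in Y$, take $\gamma<\lambda$ with $y\in Y^\gamma\smallsetminus Y^{\gamma+1}$. There is an open set $U\ni y$ such that any two values of $f$ on $U\cap Y^\gamma$ differ by less than $\varepsilon$. Then $(\gamma,U)$ is admissible, so $\gamma_y\le\gamma$. Hence $y\in U_y\cap Y^{\gamma_y}$ and $k(y)\in K_y$. It follows that $g(y)$ is $\varepsilon k(y)$ or $\varepsilon(k(y)+1)$, and both are within $\varepsilon$ of $f(y)$.

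(b) If $z\in U_x$, then $\rho(z)\le\rho(x)$ by minimality. Suppose that equality holds, so that $\gamma_z=\gamma_x$ and $\#K_z=\#K_x$. The pair $(\gamma_z,U_z\cap U_x)$ is admissible, and its set of values lies in $K_z\cap K_x$. Minimality at $z$ gives $\#(K_z\cap K_x)\ge\#K_z=\#K_x$. Thus $K_z=K_x$ and $g(z)=g(x)$.
\end{proof}

\begin{theorem}\label{T1}
Let $Y$ be any subspace of a topological space $X$, and let $\alpha<\omega_1$. Suppose that $f:Y\to\R$ satisfies $\beta_Y(f,\varepsilon)<\omega^\alpha$ for every $\varepsilon>0$, as is the case when $\beta_Y(f)<\omega^\alpha$. Then $f$ has an extension $F:X\to\R$ with $\beta_X(F)\le\omega^\alpha$.
\end{theorem}

\begin{proof}
If $\alpha=0$, then $Y=\emptyset$ and $F=0$ will do. Assume that $\alpha\ge1$. For $n\ge0$, let $g_n$ and $\rho_n$ be given by Proposition \ref{P} for $\varepsilon=2^{-n}$. Then $\rho_n\le\mu_n$ on $X$, where $\mu_n=3\cdot\beta_Y(f,2^{-n})<\omega^\alpha$. Define
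\[
F=g_0+\sum_{n=0}^\infty h_n,\qquad
h_n=\begin{cases}
g_{n+1}-g_n&\text{where }|g_{n+1}-g_n|\le2^{1-n},\\
0&\text{elsewhere.}
\end{cases}
\]
By (a), the first case always occurs on $Y$. There the series telescopes, and $F=f$.

Fix $\varepsilon>0$ and choose $N\ge1$ with $2^{3-N}<\varepsilon$. If $g_n(z)=g_n(z')$ for all $n\le N$, then $h_n(z)=h_n(z')$ for all $n<N$, and so
\begin{equation}\label{E1}
|F(z)-F(z')|\le2\sum_{n\ge N}2^{1-n}<\varepsilon.
\end{equation}
Put $X^\gamma=\D^\gamma(F,\varepsilon,X)$ and $\sigma=\rho_0\oplus\dots\oplus\rho_N$. We show by induction that $\sigma\ge\gamma$ on $X^\gamma$.

Only the successor step needs an argument. Assume that $\sigma\ge\gamma$ on $X^\gamma$, and let $x\in X^\gamma$ have $\sigma(x)=\gamma$. We must check that $x\notin X^{\gamma+1}$. Take a neighborhood $U$ of $x$ on which (b) holds for all the pairs $(g_n,\rho_n)$, $n\le N$. If $z\in U\cap X^\gamma$, then $\rho_n(z)\le\rho_n(x)$ for each $n\le N$, whereas $\sigma(z)\ge\gamma=\sigma(x)$. Since $\oplus$ is strictly increasing, $\rho_n(z)=\rho_n(x)$ for each $n\le N$. By (b), the functions $g_0,\dots,g_N$ are therefore constant on $U\cap X^\gamma$. Now \eqref{E1} gives $x\notin X^{\gamma+1}$, which completes the induction.

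Finally, $\sigma$ is bounded by $\mu=\mu_0\oplus\dots\oplus\mu_N<\omega^\alpha$. Hence $X^{\mu+1}=\emptyset$, and $\beta_X(F,\varepsilon)\le\mu+1<\omega^\alpha$.
\end{proof}

Kuratowski's theorem follows as in \cite{LT}.

\begin{corollary}[Kuratowski \cite{K}]
A real-valued Baire one function on a $G_\delta$ subset $Y$ of a Polish space $X$ has a Baire one extension to $X$.
\end{corollary}

\begin{proof}
The space $Y$ is Polish, and on a Polish space the Baire one functions are exactly those of countable index (see \cite{KL,LT}). Apply Theorem \ref{T1} with a sufficiently large countable $\alpha$.
\end{proof}

\section{Extending Continuous Functions}

Throughout this section $(X,d)$ is a metric space, $Y$ is any subspace, and $f:Y\to\R$ is continuous. We use the fact that every open cover of a metric space has a locally finite continuous partition of unity subordinated to it \cite[Theorems VIII 4.2 and IX 5.3]{D}. The following consequence is standard.

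\begin{lemma}\label{L}
Let $W\supseteq Y$ be open and let $\eta:W\to(0,\infty)$ be continuous. There are an open set $V$ with $Y\subseteq V\subseteq W$ and a continuous function $g:V\to\R$ such that $|f-g|<\eta$ on $Y$.
\end{lemma}

\begin{proof}
Each $y\in Y$ has an open neighborhood $U_y\subseteq W$ such that $|f(z)-f(y)|<\eta(z)$ for all $z\in U_y\cap Y$. Let $V=\bigcup_yU_y$, take a partition of unity $(\varphi_y)$ on $V$ subordinated to $(U_y)$, and put $g=\sum_yf(y)\varphi_y$. For $z\in Y$, the number $g(z)$ is a finite convex combination of numbers at distance less than $\eta(z)$ from $f(z)$.
\end{proof}

We now choose open sets $X=V_0\supseteq V_1\supseteq\dots\supseteq Y$ and continuous functions $g_n:V_n\to\R$, beginning with $g_0=0$. The point is to make each error bound vanish off the preceding open set. Given $V_{n-1}$, put
\[
\eta_n(x)=2^{-n}\min\{1,d(x,X\smallsetminus V_{n-1})\},\qquad x\in X,
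\]
where $d(x,\emptyset)=\infty$. This function is continuous, and it is positive exactly on $V_{n-1}$. Lemma \ref{L} gives $V_n\subseteq V_{n-1}$ and $g_n$ with $|f-g_n|<\eta_n$ on $Y$. If $n\ge2$, then $\eta_n\le\eta_{n-1}/2$, so the inequality
\begin{equation}\label{E2}
|g_n-g_{n-1}|<2\eta_{n-1}
\end{equation}
holds on $Y$. Before going on, we replace $V_n$ by its open subset on which \eqref{E2} holds.

Define
\[
F(x)=\begin{cases}
g_n(x)&\text{if }x\in V_n\smallsetminus V_{n+1},\ n\ge0,\\
\lim_ng_n(x)&\text{if }x\in\bigcap_nV_n.
\end{cases}
\]
The limit exists by \eqref{E2}, and $F=f$ on $Y$. Summing \eqref{E2}, we obtain
\begin{equation}\label{E3}
|F-g_n|\le2\sum_{j\ge n}\eta_j\le4\eta_n\quad\text{on }V_n,\qquad n\ge1.
\end{equation}

\begin{theorem}\label{T2}
A continuous real-valued function on any subspace $Y$ of a metric space $X$ has an extension $F:X\to\R$ with $\beta_X(F)\le3$. Moreover, $F$ can be taken to be continuous at every point of $Y$.
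\end{theorem}

\begin{proof}
Take $F$ as above. Since $\eta_n\le2^{-n}$, \eqref{E3} shows that $F$ is continuous at every point of $\bigcap_nV_n\supseteq Y$. Fix $\varepsilon>0$ and write $X^j=\D^j(F,\varepsilon,X)$. It remains to prove that $x\notin X^3$ when $x\in V_k\smallsetminus V_{k+1}$ for some $k\ge0$.

For such an $x$ we have $\eta_{k+2}(x)=0$, so
\[
W=\{z\in V_k:4\eta_{k+2}(z)<\varepsilon/3\}
\]
is an open neighborhood of $x$. On the open set $W\cap V_{k+2}$, the function $F$ is within $\varepsilon/3$ of the continuous function $g_{k+2}$, by \eqref{E3}. Hence $X^1$ misses $W\cap V_{k+2}$. Consequently $F$ agrees with the continuous function $g_{k+1}$ on $X^1\cap W\cap V_{k+1}$, and so $X^2$ misses $W\cap V_{k+1}$. Consequently $F$ agrees with the continuous function $g_k$ on $X^2\cap W$, and so $X^3$ misses $W$.
\end{proof}

An example in \cite[\S2]{LT}, with $X$ the Cantor space, shows that the bound $3$ cannot be lowered.

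\begin{thebibliography}{99}

\bibitem{CMR}\textsc{F. Chaatit, V. Mascioni and H. P. Rosenthal}, On functions of finite Baire index, J. Funct. Anal. \textbf{142} (1996), 277--295.

\bibitem{D}\textsc{J. Dugundji}, Topology, Allyn and Bacon, Boston, 1966.

\bibitem{HOR}\textsc{R. Haydon, E. Odell and H. P. Rosenthal}, On certain classes of Baire-1 functions with applications to Banach space theory, Lecture Notes in Math. \textbf{1470}, Springer, Berlin, 1991, 1--35.

\bibitem{KM}\textsc{O. Karlova and V. Mykhaylyuk}, Extending Baire-one functions on compact spaces, arXiv:1701.00075.

\bibitem{KL}\textsc{A. S. Kechris and A. Louveau}, A classification of Baire class 1 functions, Trans. Amer. Math. Soc. \textbf{318} (1990), 209--236.

\bibitem{K}\textsc{C. Kuratowski}, Topologie, Vol. I, 4th ed., Monografie Matematyczne 20, PWN, Warsaw, 1958.

\bibitem{LT1}\textsc{D. H. Leung and W.-K. Tang}, Functions of Baire class one, Fund. Math. \textbf{179} (2003), 225--247.

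\bibitem{LT}\textsc{D. H. Leung and W.-K. Tang}, Extension of functions with small oscillation, Fund. Math. \textbf{192} (2006), 183--193; arXiv:math/0505168.

\bibitem{M}\textsc{C. Milliet}, A remark on Cantor derivative, arXiv:1104.0287.

\bibitem{S}\textsc{W. Sierpi\'nski}, Cardinal and Ordinal Numbers, 2nd ed., PWN, Warsaw, 1965.

\bibitem{SS}\textsc{P. Sworowski and W. Sieg}, Uniform limits of $\mathcal B_1^{**}$-functions, arXiv:2006.00050.

\end{thebibliography}
\end{document}
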